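\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wp}{W_0^{1,p}}
\begin{document}

\title{Uniqueness and sharp asymptotics for the resonant Lane-Emden problem
for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\lambda_p$ and $e_p$ be the first Dirichlet eigenvalue and
eigenfunction of the $p$-Laplacian in a bounded domain
$\Omega\subset\mathbb{R}^N$, $N\geq2$. If $\Omega$ is Lipschitz, we prove for
every $p>1$ that the Dirichlet problem for
$-\Delta_pu=\lambda_p|u|^{q-2}u$ has exactly one positive solution $u_q$ when
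$q\neq p$ is close to $p$, and that $u_q/e_p$ converges uniformly to an explicit
constant with the optimal rate $O(|q-p|)$. We also determine what remains true
without boundary regularity. Uniqueness of the ground state for $q$ near $p$
holds in every bounded domain if, and only if, $p\leq2$ or $p>N$. For no $p$
does uniqueness of the positive solution hold in every bounded domain. These
results answer two questions of Brasco and Lindgren.
\end{abstract}

\section{Introduction}

Consider the resonant Lane-Emden problem
\begin{equation}\label{LE}
\left\{
\begin{array}{rcll}
-\Delta_pu&=&\lambda_p|u|^{q-2}u&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega,
\end{array}
\right.
\end{equation}
where $\Omega\subset\mathbb{R}^N$ is a bounded domain (a connected open set),
$N\geq2$, $p>1$, and $q\neq p$ is subcritical. Solutions are understood in the
weak sense in $\Wp(\Omega)$. Here $\lambda_p$ is the first eigenvalue of
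$-\Delta_p$, and $e_p$ will be its positive eigenfunction with
$\|e_p\|_\infty=1$. Replacing $\lambda_p$ by another positive number only
multiplies the solutions by a constant.

One positive solution is always provided by the best constant
\[
\lambda_q=\lambda_q(\Omega):=\min\left\{\|\nabla w\|_p^p:\ w\in\Wp(\Omega),\
\|w\|_q=1\right\}.
\]
We call \emph{extremals} the nonnegative minimizers $w$. They are positive in
$\Omega$, and the functions $(\lambda_q/\lambda_p)^{1/(q-p)}w$ are the positive
ground states of (\ref{LE}).

For $q<p$ there is only one positive solution \cite{DiazSaa}. For $q>p$ this is
true in a ball \cite{AY}, but for each $q>p$ even the extremals fail to be unique
in a thin enough spherical shell \cite{Nazarov}. In a fixed domain, one can thus
hope for a general result only when $q$ is near $p$. In this regime Ercole
\cite{Ercole} proved that, if $\Omega$ is smooth, every family of positive
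solutions converges in $C^1(\overline\Omega)$, as $q\to p$, to $\theta_pe_p$, where
\[
\theta_p:=\exp\left(\|e_p\|_p^{-p}\int_\Omega e_p^p|\ln e_p|\,dx\right).
\]
That theorem gives no rate and does not say whether there is more than one family.

For $p=2$ and $q$ near $2$, uniqueness of positive solutions in regular domains is
due to Lin \cite{Lin} (convex case) and Dancer \cite{Dancer03}, and extremals are
unique in every bounded domain \cite[Proposition 4.3]{BF}. For $p\neq2$ the best
result known to us is that of Brasco and Lindgren \cite{BL}: extremals are unique
for $q$ near $p$ provided $p>2$ and $\partial\Omega$ is of class $C^{1,\alpha}$.
They leave open the case of arbitrary positive solutions, and ask whether the
regularity of the boundary is necessary. The range $1<p<2$ is not covered there.

In this paper we settle these points. Our main result (Theorem \ref{main}) is that,
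for every $p>1$ and every bounded Lipschitz domain, (\ref{LE}) has
\emph{exactly one} positive solution $u_q$ for $q$ near $p$, and
\[
\sup_\Omega\left|\frac{u_q}{\theta_pe_p}-1\right|\leq C|q-p|.
\]
The order $|q-p|$ cannot be improved.

For arbitrary bounded domains the answer depends on $p$ and $N$.
\begin{enumerate}
\item[(a)] If $1<p\leq2$ or $p>N$, the extremal is unique for $q$ near $p$ in
every bounded domain (Corollary \ref{extremals}).
\item[(b)] If $2<p\leq N$, there is a bounded domain, smooth except at one boundary
point, with at least two extremals for each $q$ in a prescribed sequence
$q_j\to p^+$ (Theorem \ref{holes}).
\item[(c)] For every $p>1$ there is a bounded domain in which the positive
solutions form an unbounded set for each $q>p$ near $p$ (Proposition \ref{rooms}).
\end{enumerate}
By (c), some regularity is needed both in our main result and in that of
\cite{Ercole}. We do not claim that the Lipschitz condition is the weakest
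possible one.

Unlike \cite{Lin,BL}, we do not pass to a limit in a linearized equation. We
combine the test functions of D\'{\i}az and Sa\'a \cite{DiazSaa} and Lindqvist
\cite{Lindqvist} with a weighted Sobolev inequality for the logarithm of the
quotient of two solutions. Related inequalities in smooth domains, for $p>2$, are
found in \cite{FT,DS,BL}. Our treatment of the critical set follows an idea of
Damascelli and Sciunzi \cite{DS}. The threshold $p>N$ comes from Hessian estimates
with negative powers of the gradient, known for $p$-harmonic functions from
\cite{DPZZ,Sarsa}. In Lipschitz domains we use a gradient bound of Lewis and
Nystr\"om \cite{LN}. Example (b) was suggested by the homogenization of perforated
domains \cite{CiMu}, and (c) adapts the dumbbell domains of Dancer \cite{Dancer88}.

Section 2 contains the proof of the main result. In Section 3 we give its
applications and prove (a). The examples (b) and (c) are constructed in Section 4.

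\section{Uniqueness and asymptotic behavior of the resonant problem}

Throughout, $1<q\leq q_0:=p+\frac{p}{2N}$, a subcritical range, and
\[
\eps:=q-p,\qquad\sigma:=\frac{N}{N-1},\qquad d(x):=\operatorname{dist}(x,\partial\Omega).
\]
Functions in $\Wp(\Omega)$ are extended by zero, and integrals without a domain are
over $\Omega$. We use freely the boundedness of solutions, the interior
$C^{1,\beta}$ estimates \cite{DiB,Tolks}, the Harnack and local maximum estimates
\cite{Trudinger}, and the strong maximum principle.

To a positive solution $u$ of (\ref{LE}) we associate
\[
U:=\frac{u}{\|u\|_\infty},\qquad\mu:=\lambda_p\|u\|_\infty^{\eps},\qquad
a:=\mu U^\eps,\qquad\rho:=\frac{|\nabla U|}{U},
\]
so that $-\Delta_pU=aU^{p-1}=\mu U^{q-1}$. We allow $q=p$, in which case $U=e_p$ and
$a=\mu=\lambda_p$. The standard level set argument (see \cite[Section 4]{Ercole}),
which needs no regularity of $\partial\Omega$, gives
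\begin{equation}\label{L1}
1\leq C(N,p)\,\mu^{N/p}\|U\|_1.
\end{equation}

Let $D(\xi,\eta):=|\xi|^p-|\eta|^p-p|\eta|^{p-2}\eta\cdot(\xi-\eta)$. It is well
known that
\begin{equation}\label{D}
D(\xi,\eta)\asymp(|\xi|+|\xi-\eta|)^{p-2}|\xi-\eta|^2
\asymp(|\eta|+|\xi-\eta|)^{p-2}|\xi-\eta|^2,
\end{equation}
with constants depending only on $p$. For $u>0$ of class $C^1$ and $h$ locally
Lipschitz, set
\[
E_u(h):=\int u^p\left(|\nabla\ln u|+|\nabla h|\right)^{p-2}|\nabla h|^2dx,
\]
the integrand being zero where $\nabla h=0$. Note that $E_{tu}=t^pE_u$ for $t>0$.

\begin{lemma}\label{comparison}
Let $u,v\in\Wp(\Omega)\cap L^\infty(\Omega)\cap C^1(\Omega)$ be positive solutions
of $-\Delta_pu=au^{p-1}$ and $-\Delta_pv=bv^{p-1}$, where $a,b$ are any nonnegative
functions making the right-hand sides bounded. Then, for all $t>0$,
\begin{equation}\label{comp1}
E_u\Big(\big(\ln\tfrac{u}{tv}\big)_+\Big)\leq C(p)\int(a-b)(u^p-t^pv^p)_+dx<\infty.
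\end{equation}
Moreover,
\begin{equation}\label{comp2}
\int(a-b)u^pdx\geq0.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity it suffices to prove (\ref{comp1}) for $t=1$. For $\tau>0$ put
$u_\tau=u+\tau$, $v_\tau=v+\tau$ and $\psi=(u_\tau^p-v_\tau^p)_+$. Test the two
equations with $\psi/u_\tau^{p-1}$ and $\psi/v_\tau^{p-1}$, respectively, and
subtract. With $\xi=\nabla\ln u_\tau$ and $\eta=\nabla\ln v_\tau$ this gives
\[
\int_{\{u>v\}}\left(u_\tau^pD(\xi,\eta)+v_\tau^pD(\eta,\xi)\right)dx
+\int\frac{bv^{p-1}}{v_\tau^{p-1}}\psi\,dx=\int\frac{au^{p-1}}{u_\tau^{p-1}}\psi\,dx.
\]
Let $\tau\to0$, using Fatou's lemma on the left and dominated convergence on the
right. Then (\ref{comp1}) follows from (\ref{D}). Letting $t\to0$ in (\ref{comp1})
yields (\ref{comp2}).
\end{proof}

Applied to the pairs $(U,e_p)$ and $(e_p,U)$, (\ref{comp2}) gives
\begin{equation}\label{squeeze}
\frac{\int U^\eps e_p^p\,dx}{\int e_p^p\,dx}\leq\frac{\lambda_p}{\mu}\leq
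\frac{\int U^\eps U^p\,dx}{\int U^p\,dx}.
\end{equation}
In particular, $\mu\geq\lambda_p$ if $q\geq p$, and $\mu\leq\lambda_p$ if $q\leq p$.

\begin{lemma}\label{compact}
Let $u_n$ be positive solutions with exponents $q_n\to p$ and with $\mu_n$ bounded.
Then $\mu_n\to\lambda_p$, and a subsequence of $U_n$ converges in
$C^1_{\rm loc}(\Omega)$ to a positive multiple of $e_p$.
\end{lemma}

\begin{proof}
Along a subsequence, $\mu_n\to\mu$, and $U_n\to U$ weakly in $\Wp(\Omega)$ and
strongly in $L^1(\Omega)$ and $C^1_{\rm loc}(\Omega)$. By (\ref{L1}),
$U\not\equiv0$. As $-\Delta_pU=\mu U^{p-1}$, we have $U>0$. Now (\ref{comp2}),
used in both directions, gives $\mu=\lambda_p$, and (\ref{comp1}) shows that
$U/e_p$ is constant.
\end{proof}

The next lemma is the only place where the boundary matters. Let $\Omega$ be
Lipschitz, $q\geq p$, $\xi\in\partial\Omega$ and $r\leq\min\{r_\Omega,\mu^{-1/p}\}$,
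where $r_\Omega>0$ is small. Since $0\leq a\leq\mu$, the boundary H\"older estimate,
chains of Harnack inequalities, and the local maximum estimate for the subsolution
$U$ give, respectively (see \cite{Trudinger}),
\begin{align}
\sup_{B(\xi,s)}U&\leq C(s/r)^\alpha\sup_{B(\xi,r)}U&&(0<s<r),\label{B1}\\
U(x)&\leq C\Big(\frac{r}{\min\{d(x),d(y)\}}\Big)^kU(y)&&(x,y\in\Omega\cap B(\xi,r)),\label{B2}\\
\sup_{B(\xi,r/2)}U^s&\leq C_s\,r^{-N}\int_{B(\xi,r)}U^sdx&&(s>0).\label{B3}
\end{align}
The positive constants $C,\alpha,k,C_s$ do not depend on $U$, $\xi$ or $r$. From
(\ref{B2}) we get $e_p\geq c\,d^k$, and hence
\begin{equation}\label{negative}
\int e_p^{-t}dx<\infty\quad\text{for some }t\in(0,1).
\end{equation}

We also need the following result \cite[Lemma 4.28]{LN}. \emph{Let $G$ be a
Lipschitz domain, $\xi\in\partial G$, and let $r$ be smaller than the size of its
coordinate charts. If $W$ is positive and $p$-harmonic in $G\cap B(\xi,2r)$ and
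vanishes continuously on $\partial G\cap B(\xi,2r)$, then
$|\nabla W|\geq C^{-1}W/\operatorname{dist}(\cdot,\partial G)$ in
$G\cap B(\xi,r/C)$, where $C$ depends only on $p$, $N$ and the Lipschitz constant.}
If $G$ is the epigraph of a Lipschitz function, this applies to suitable
truncations of $G$ with $r$ arbitrarily large. Thus a positive $p$-harmonic
function in $G$ that vanishes continuously on $\partial G$ has no critical points.

\begin{lemma}\label{lipschitz}
Let $\Omega$ be Lipschitz.
\begin{enumerate}
\item[(i)] There are $\delta,\mu_0>0$ such that $\mu\leq\mu_0$ for every positive
solution with $|q-p|<\delta$.
\item[(ii)] For each $\mu_0$ there is a compact set $K\subset\Omega$ such that
$\rho\geq1$ in $\Omega\setminus K$ for every positive solution with
$p\leq q\leq q_0$ and $\mu\leq\mu_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We follow the blow-up argument of \cite{Ercole}. Only $q>p$ has to be
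considered. Suppose that $q_n\to p^+$ and $r_n:=\mu_n^{-1/p}\to0$, and let
$U_n(x_n)=1$. By (\ref{B1}), $d(x_n)\geq cr_n$. Along a subsequence the domains
$(\Omega-x_n)/r_n$ converge locally to a set $G\ni0$, which is $\mathbb{R}^N$ or a
Lipschitz epigraph, and $U_n(x_n+r_n\,\cdot)\to W$ in $C^1_{\rm loc}(G)$. We have
$W(0)=1$ and $-\Delta_pW=W^{p-1}$, so $W>0$ in $G$. Picone's inequality \cite{AH}
then gives $\lambda_p(B)\geq1$ for every ball $B\subset G$. This is false, because
$G$ contains arbitrarily large balls.

(ii) Otherwise there are solutions $U_n$ and points $x_n$ with $d_n:=d(x_n)\to0$ and
$|\nabla U_n(x_n)|<U_n(x_n)$. Let $\xi_n\in\partial\Omega$ be closest to $x_n$, and put
\[
W_n(y):=\frac{U_n(\xi_n+d_ny)}{U_n(x_n)},\qquad G_n:=\frac{\Omega-\xi_n}{d_n}.
\]
Along a subsequence, $G_n$ converges locally to a Lipschitz epigraph $G$, and
$(x_n-\xi_n)/d_n\to y_0\in G$. For fixed $R$ and large $n$, (\ref{B2}) gives
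$W_n\leq C_R\operatorname{dist}(\cdot,\partial G_n)^{-k}$ in $G_n\cap B(0,2R)$. By
(\ref{B3}) with $s=1/(2k)$, the $W_n$ are uniformly bounded in $B(0,R)$. By
(\ref{B1}) and the interior estimates, a subsequence converges locally uniformly in
$\mathbb{R}^N$, and in $C^1_{\rm loc}(G)$, to a function $W$ that vanishes outside
$G$. Since $0\leq-\Delta_pW_n\leq\mu_0d_n^pW_n^{p-1}$ in $G_n$, the limit is
$p$-harmonic in $G$. It is positive there because $W(y_0)=1$. But
$\nabla W(y_0)=0$, contrary to the result quoted above.
\end{proof}

For $p>2$ the weight in $E_U$ degenerates at the critical points of $U$. They are
controlled by the following inequality of Hardy type.

\begin{lemma}\label{hardy}
Let $2<p\leq q\leq q_0$, $\mu\leq\mu_0$ and $R\geq1$, and let $\varphi$ be Lipschitz
with compact support in $\Omega$. Assume that $p>N$ or that $\rho\leq R$ on
$\operatorname{supp}\varphi$. Then $\rho>0$ a.e., and
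\begin{equation}\label{hardyineq}
\int a^2\rho^{2-p}\varphi^2dx\leq C\int\left(\rho^{p-2}|\nabla\varphi|^2
+(a+\rho^p)\varphi^2\right)dx,
\end{equation}
where $C=C(N,p,\mu_0,R)$.
\end{lemma}

\begin{proof}
Since $\Delta_pU\in L^2_{\rm loc}$, the field $|\nabla U|^{p-2}\nabla U$ belongs to
$W^{1,2}_{\rm loc}(\Omega)$ (see \cite{Lou} or \cite[Theorem 2.1]{CM}). Its
divergence therefore vanishes a.e.\ on its zero set. As this divergence is
$-aU^{p-1}<0$, we have $\rho>0$ a.e.

The function $z=\ln U$ is smooth in the open set $\{\rho>0\}$, and
\[
|\nabla z|=\rho,\qquad-\Delta_pz=f:=a+(p-1)\rho^p.
\]
In this set let $H=D^2z$, $\nu=\nabla z/\rho$ and $A=I+(p-2)\nu\otimes\nu$. Write
$\nabla\rho=H\nu=\alpha\nu+b$ with $b\perp\nu$, and let $T$ be the block of $H$ on
$\nu^\perp$. Then $|H|^2=\alpha^2+2|b|^2+|T|^2$, and the equation reads
\begin{equation}\label{nondiv}
(p-1)\alpha+\operatorname{tr}T=-f\rho^{2-p}.
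\end{equation}
Differentiating $-\Delta_pz=f$ and taking the scalar product with $\nabla z$, we find
\begin{equation}\label{bochner}
\operatorname{div}(\rho^{p-1}A\nabla\rho)=\rho^{p-2}\left(|H|^2+(p-2)|H\nu|^2\right)
-\eps a\rho^2-p(p-1)\rho^p\alpha.
\end{equation}

Let $\omega=\min\{1,R^2\rho^{-2}\}$, and let $\chi=\chi(\rho)\in[0,1]$ be a smooth
nondecreasing function of $\rho$ that vanishes near $0$. Multiply (\ref{bochner})
by $\chi\omega\varphi^2$ and integrate by parts. The term containing $\chi'$ has a
favorable sign and can be dropped, so
\begin{equation}\label{tested}
\int\chi\omega\rho^{p-2}Q\varphi^2dx\leq C\int\chi\omega\left(
\rho^{p-1}|H||\varphi||\nabla\varphi|+a\rho^2\varphi^2+\rho^p|H|\varphi^2\right)dx.
\end{equation}
Here $Q=|H|^2+(p-2)|H\nu|^2\geq|H|^2$ where $\rho\leq R$, while for $\rho>R$
\[
Q=|H|^2+(p-2)|H\nu|^2-2AH\nu\cdot H\nu=|T|^2+(p-2)|b|^2-(p-1)\alpha^2.
\]
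The second case occurs on $\operatorname{supp}\varphi$ only if $p>N$. In it
$f\leq C\rho^p$, and (\ref{nondiv}) gives
$(p-1)|\alpha|\leq\sqrt{N-1}\,|T|+C\rho^2$. Because $(N-1)/(p-1)<1$, it follows
that $Q\geq c|H|^2-C\rho^4$.

Insert these bounds in (\ref{tested}), and use Young's inequality and
$\omega\rho^2\leq R^2$. We find that $\int\chi\omega\rho^{p-2}|H|^2\varphi^2dx$ is
bounded by the right-hand side of (\ref{hardyineq}). Let $\chi$ increase to $1$ on
$(0,\infty)$. To conclude, note that where $0<\rho\leq R$ we have $\omega=1$ and, by
(\ref{nondiv}), $a^2\rho^{2-p}\leq C\rho^{p-2}|H|^2$. Where $\rho>R$ we have
$a^2\rho^{2-p}\leq\mu_0a$.
\end{proof}

We now fix a ball $B$ with $\overline B\subset\Omega$, and introduce the hypothesis
\begin{equation}
1<p\leq2,\quad\text{or}\quad p>N,\quad\text{or}\quad\Omega\text{ is Lipschitz}.
\tag{H}
\end{equation}

\begin{proposition}\label{sobolev}
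Assume {\rm(H)} and let $\mu_0\geq\lambda_p$. There are $\delta,C>0$ such that
\begin{equation}\label{sob}
\big\|U^qh\min\{h,1\}\big\|_\sigma\leq CE_U(h)
\end{equation}
for every positive solution with $p\leq q<p+\delta$ and $\mu\leq\mu_0$, and every
locally Lipschitz $h\geq0$ with $|B\cap\{h=0\}|\geq|B|/2$.
\end{proposition}

\begin{proof}
The layers $h_j:=\min\{(h-j)_+,1\}$, $j=0,1,\dots$, satisfy
\[
h\min\{h,1\}\leq2\sum_jh_j^2\qquad\text{and}\qquad\sum_jE_U(h_j)=E_U(h).
\]
So we may assume that $0\leq h\leq1$ and $E:=E_U(h)<\infty$. Considering separately
the sets $\{|\nabla h|\leq\rho\}$ and $\{|\nabla h|>\rho\}$, we see that
$U|\nabla h|\in L^p(\Omega)$. Hence $Ug\in\Wp(\Omega)$ whenever $g$ is a Lipschitz
function of $h$.

\medskip\noindent\textbf{Case $p\leq2$.} Let $g=h^{2/p}$. Testing the equation with
$Ug^p=Uh^2$ gives Picone's identity
\begin{equation}\label{picone}
\int|\nabla(Ug)|^pdx-\int a(Ug)^pdx=\int D(\nabla(Ug),g\nabla U)\,dx.
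\end{equation}
Where $h>0$ we have $|\nabla g|=\frac2ph^{2/p-1}|\nabla h|\geq g|\nabla h|$ and
$g^{p-2}|\nabla g|^2=\frac4{p^2}|\nabla h|^2$. As $p\leq2$, (\ref{D}) yields
\[
D(\nabla(Ug),g\nabla U)\leq CU^p(g\rho+|\nabla g|)^{p-2}|\nabla g|^2
\leq CU^p(\rho+|\nabla h|)^{p-2}|\nabla h|^2.
\]
Where $h=0$ the left-hand side vanishes a.e. Thus (\ref{picone}) is at most $CE$.

There is $\gamma>0$ such that
$\|\nabla\phi\|_p^p\geq(\lambda_p+\gamma)\|\phi\|_p^p$ for all $\phi\in\Wp(\Omega)$
vanishing on at least half of $B$. Otherwise, by compactness, a nonzero multiple of
$e_p$ would vanish on half of $B$. By Lemma \ref{compact},
$a\leq\mu\leq\lambda_p+\gamma/2$ if $\delta$ is small. Therefore
$\|\nabla(Ug)\|_p^p\leq CE$, and
$\|U^qh^2\|_\sigma\leq\|Ug\|_{p\sigma}^p\leq CE$ by Sobolev's inequality.

\medskip\noindent\textbf{Case $p>2$.} Now $\int U^p\rho^{p-2}|\nabla h|^2dx\leq E$. Put
\[
F:=aU^ph^2=\mu U^qh^2,\qquad I:=\int F\,dx,\qquad J:=\int a^2U^p\rho^{2-p}h^2dx.
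\]
By Lemma \ref{compact}, on any given compact subset of $\Omega$ the functions $U$
and $a$ are bounded away from zero, and $\rho$ is bounded, uniformly for small
$\delta$. Testing the equation with $Uh^2$ and using Young's inequality, we get
\begin{equation}\label{cacc}
\int|\nabla U|^ph^2dx\leq2I+4E.
\end{equation}
We claim that
\begin{equation}\label{J}
J\leq C(I+E).
\end{equation}

If $p>N$, take $\psi_n\in C_c^\infty(\Omega)$ converging to $U$ in $\Wp(\Omega)$ and
a.e. Set $V_n=\min\{U,(\psi_n)_+\}$, which converges to $U$ in the same way, and
apply Lemma \ref{hardy} to $\varphi=V_n^{p/2}h$ with $R=1$. We have
$\varphi^2\leq U^ph^2$ and
\[
\rho^{p-2}|\nabla\varphi|^2\leq2U^p\rho^{p-2}|\nabla h|^2
+\tfrac{p^2}{2}|\nabla U|^{p-2}|\nabla V_n|^2h^2.
\]
So (\ref{J}) follows from Fatou's lemma and (\ref{cacc}).

If $\Omega$ is Lipschitz, let $K$ be given by Lemma \ref{lipschitz}(ii). The
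contribution of $\Omega\setminus K$ to $J$ is at most $\mu_0I$. That of $K$ is
estimated by Lemma \ref{hardy} with $\varphi=\zeta h$, where
$\zeta\in C_c^\infty(\Omega)$ is a fixed function equal to $1$ on $K$. This proves
(\ref{J}).

By the Cauchy--Schwarz inequality, $\int aU^ph|\nabla h|\,dx\leq(JE)^{1/2}$. Also
$a\rho\leq a+\mu_0\rho^p$. The Sobolev inequality in $W_0^{1,1}(\Omega)$, together
with (\ref{cacc}) and (\ref{J}), therefore gives
\begin{equation}\label{F}
\|F\|_\sigma\leq C\int aU^p\left(\rho h^2+h|\nabla h|\right)dx\leq C_1(I+E).
\end{equation}
Choose a smooth domain $\Omega'\Subset\Omega$ containing $B$, with
$C_1|\Omega\setminus\Omega'|^{1/N}\leq1/4$. Apply H\"older's inequality in
$\Omega\setminus\Omega'$. In $\Omega'$ apply the $L^1$ Poincar\'e inequality to
$h^2$, which vanishes on half of $B$. After decreasing $\delta$ we obtain
\[
I\leq\tfrac14(I+E)+C\int_{\Omega'}h|\nabla h|\,dx
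\leq\tfrac14(I+E)+C\big((I+E)E\big)^{1/2}.
\]
Since $I<\infty$, this implies $I\leq CE$. Now (\ref{sob}) follows from (\ref{F})
and $\mu\geq\lambda_p$.
\end{proof}

\begin{theorem}\label{unique}
Assume {\rm(H)}. For every $\mu_0\geq\lambda_p$ there is $\delta>0$ such that, for
$p<q<p+\delta$, problem (\ref{LE}) has at most one positive solution satisfying
$\lambda_p\|u\|_\infty^{q-p}\leq\mu_0$.
\end{theorem}

\begin{proof}
Let $u,v$ be two such solutions, named so that $u\leq v$ on at least half of $B$.
Put $h=(\ln(u/v))_+$, $a=\lambda_pu^\eps$ and $b=\lambda_pv^\eps$. Where $h>0$,
\[
0\leq a-b\leq\eps ah\qquad\text{and}\qquad u^p-v^p\leq p\,u^p\min\{h,1\}.
\]
Divide (\ref{comp1}) by $\|u\|_\infty^p$ and use Proposition \ref{sobolev}:
\[
E_U(h)\leq C\eps\int U^qh\min\{h,1\}\,dx\leq C\eps E_U(h).
\]
As $E_U(h)$ is finite, it vanishes if $\eps$ is small. Then $h=0$, that is,
$u\leq v$. Hence $a\leq b$, and (\ref{comp2}) forces $a=b$. Thus $u=v$.
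\end{proof}

The rate of convergence is obtained from Proposition \ref{sobolev} with $q=p$.

\begin{lemma}\label{ratio}
Let $\Omega$ be Lipschitz. For $q$ close to $p$, every positive solution satisfies
\[
\sup_\Omega|\ln(U/e_p)|\leq C\kappa,\qquad\text{where }\kappa:=|\eps|+|\mu-\lambda_p|.
\]
\end{lemma}

\begin{proof}
Let $m$ be a median of $\ln(U/e_p)$ on $B$. By Lemmas \ref{compact} and
\ref{lipschitz}(i), $\kappa\to0$ and $m$ stays bounded as $q\to p$. Put
$v=\exp(m)e_p$ and $w=\ln(U/v)$. With $t$ as in (\ref{negative}), fix $\eta>0$ such
that $\sigma(t-2\eta)>t$. For small $|\eps|$ we have
\begin{equation}\label{adiff}
a-\lambda_p\leq C\kappa U^{-\eta}\qquad\text{and}\qquad
\lambda_p-a\leq C\kappa(1+|\ln U|).
\end{equation}

Choose a sign $\pm$, and let $W=U$ for the plus sign and $W=v$ for the minus sign.
For $0\leq k\leq1$ set
\[
A_k=\{\pm w>k\},\qquad h=(\pm w-k)_+,\qquad\bar h=\min\{h,1\}.
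\]
Then $h$ vanishes on at least half of $B$, and $W\geq v$ on $A_k$. We claim that
\begin{equation}\label{X}
X:=\|W^p\bar h^2\|_\sigma\leq C\kappa\int W^{p-\eta}\bar h\,dx.
\end{equation}

For the minus sign, $|\ln U|\leq|\ln v|+1+h$ on $A_k$. So (\ref{comp1}), for the pair
$(v,U)$, and (\ref{adiff}) give
\[
E_v(h)\leq C\kappa\int v^{p-\eta}\bar h\,dx+C\kappa\int v^ph\bar h\,dx.
\]
By Proposition \ref{sobolev} with $q=p$, the last term is at most $C\kappa E_v(h)$
and can be absorbed, and $X\leq CE_v(h)$. This gives (\ref{X}).

For the plus sign, (\ref{comp1}) and (\ref{adiff}) give
$E_U(h)\leq C\kappa\int U^{p-\eta}\bar h\,dx$. Let $h_j$ be the layers of $h$, as
above, and $v_j=\exp(k+j)v$. Since $U=\exp(k+h)v$ on $A_k$, we have
\[
U^p\bar h^2\leq\exp(2p)\sum_jv_j^ph_j^2.
\]
Almost everywhere on $\{\nabla h_j\neq0\}$ we have $v_j\leq U$ and
$\nabla h_j=\nabla\ln U-\nabla\ln v$, whence $E_{v_j}(h_j)\leq CE_U(h_j)$. Applying
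Proposition \ref{sobolev} with $q=p$ to each $h_j$ and summing, we obtain
$X\leq CE_U(h)$. This proves (\ref{X}).

Let $Y(k)=\int_{A_k}W^{p\sigma}dx$ and $\vartheta=(p-2\eta+t)/(p\sigma+t)\in(0,1)$.
The choice of $\eta$ means that $\sigma\vartheta>1$. The right-hand side of (\ref{X})
is at most $C\kappa X^{1/2}(\int_{A_k}W^{p-2\eta}dx)^{1/2}$. Hence, by H\"older's
inequality and (\ref{negative}),
\[
X\leq C\kappa^2\int_{A_k}W^{p-2\eta}dx
\leq C\kappa^2Y(k)^\vartheta\Big(\int v^{-t}dx\Big)^{1-\vartheta}
\leq C\kappa^2Y(k)^\vartheta.
\]
Consequently
\[
Y(l)\leq\Big(\frac{C\kappa}{l-k}\Big)^{2\sigma}Y(k)^{\sigma\vartheta}
\qquad(0\leq k<l\leq1).
\]
Since $Y(0)\leq C$ and $\kappa$ is small, Stampacchia's iteration lemma
\cite[Chapter II, Lemma B.1]{KS} gives $Y(C\kappa)=0$. Thus $|w|\leq C\kappa$.
Finally, $\sup U=\sup e_p=1$ implies $|m|\leq C\kappa$.
\end{proof}

\begin{theorem}\label{main}
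Let $p>1$ and let $\Omega$ be a bounded Lipschitz domain. There are $\delta,c,C>0$
such that, for $0<|q-p|<\delta$, problem (\ref{LE}) has exactly one positive solution
$u_q$, and
\[
\sup_\Omega\left|\frac{u_q}{\theta_pe_p}-1\right|\leq C|q-p|,\qquad
\|u_q-\theta_pe_p\|_\infty\geq c|q-p|.
\]
\end{theorem}

\begin{proof}
A ground state exists. Uniqueness follows from Lemma \ref{lipschitz}(i) and Theorem
\ref{unique} if $q>p$. If $q<p$ it is the result of \cite{DiazSaa}, and also follows
from (\ref{comp1}), whose right-hand side is then nonpositive for $t=1$.

By Lemma \ref{ratio},
\[
U^p=e_p^p\,(1+O(\kappa))\qquad\text{and}\qquad
U^\eps=1+\eps\ln e_p+O(|\eps|\kappa/e_p),
\]
uniformly in $\Omega$. Both outer terms of (\ref{squeeze}) are therefore equal to
$1-\eps\ln\theta_p+O(|\eps|\kappa)$, and so
\[
\|u_q\|_\infty^{-\eps}=\frac{\lambda_p}{\mu}=1-\eps\ln\theta_p+O(|\eps|\kappa).
\]
This shows first that $\kappa\leq C|\eps|$, and then that
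$\ln\|u_q\|_\infty=\ln\theta_p+O(|\eps|)$. The upper bound now follows from Lemma
\ref{ratio}.

For the lower bound put $v=\theta_pe_p$, and suppose that
$\|u_q-v\|_\infty=o(|\eps|)$ along a sequence $q\to p$. Choose a ball
$B'\Subset\Omega$ on whose closure $\nabla v\neq0$ and $v\neq1$. Since $u_q\to v$ in
$C^1_{\rm loc}(\Omega)$, the equations are uniformly elliptic near $\overline{B'}$,
and the $u_q$ are bounded in $C^2(\overline{B'})$. Subtracting the equations gives
\[
-\operatorname{div}(A_q\nabla(u_q-v))=\lambda_p(u_q^{q-1}-v^{p-1})\quad\text{in }B',
\]
with matrices $A_q$ bounded in $C^1(\overline{B'})$. In the sense of distributions
the left-hand side is $o(|\eps|)$, while the right-hand side is
$\eps\lambda_pv^{p-1}\ln v+o(|\eps|)$. This contradicts $v\neq1$ in $B'$.
\end{proof}

\begin{remark}
If $\partial\Omega$ is of class $C^{1,\alpha}$, the $u_q$ are bounded in some
$C^{1,\beta}(\overline\Omega)$ by \cite{Lieberman}. Interpolation then gives
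$\|u_q-\theta_pe_p\|_{C^1}\leq C|q-p|^{\beta/(1+\beta)}$, a quantitative form of the
main theorem of \cite{Ercole}.
\end{remark}

\section{Applications}

Our first application requires no regularity when $p\leq2$ or $p>N$. Let $w$ be an
extremal with $p\leq q\leq q_0$. The corresponding ground state has
$\mu=\lambda_q\|w\|_\infty^\eps$, so (\ref{L1}) becomes
\begin{equation}\label{extbound}
\|w\|_\infty^{1-N\eps/p}\leq C(N,p)\,\lambda_q^{N/p}\|w\|_1,
\qquad\text{with }\ 1-\frac{N\eps}{p}\geq\frac12.
\end{equation}

\begin{corollary}\label{extremals}
Let $\Omega$ be any bounded domain, and let $1<p\leq2$ or $p>N$. There is $\delta>0$
such that, for $p<q<p+\delta$, the constant $\lambda_q(\Omega)$ has exactly one
extremal. The same holds for every $p>1$ if $\Omega$ is Lipschitz.
\end{corollary}

\begin{proof}
The numbers $\lambda_q$ and $\|w\|_1$ are bounded for $q\in[p,q_0]$. By
(\ref{extbound}), all ground states satisfy $\mu\leq\mu_0$ for a fixed $\mu_0$, and
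Theorem \ref{unique} applies.
\end{proof}

Theorem \ref{main} also extends to Lipschitz domains, with error terms, the
applications given in \cite[Section 3]{Ercole}.

\begin{corollary}
Let $\Omega$ be Lipschitz and $0<|q-p|<\delta$, with $\delta$ as in Theorem
\ref{main}. For every $\lambda>0$ the Dirichlet problem for
$-\Delta_pu=\lambda u^{q-1}$ has exactly one positive solution, and
\[
u_{\lambda,q}=\Big(\frac{\lambda}{\lambda_p}\Big)^{\frac1{p-q}}\theta_pe_p
\big(1+O(|q-p|)\big)
\]
uniformly in $\Omega$ and in $\lambda$. Moreover,
\[
\lambda_q=\lambda_p+\lambda_p\ln(\theta_p\|e_p\|_p)\,(q-p)+O(|q-p|^2).
\]
\end{corollary}

\begin{proof}
The first assertion follows by scaling. By uniqueness $u_q$ is the ground state, so
$\lambda_q=\lambda_p\|u_q\|_q^{q-p}$. It remains to note that
$\|u_q\|_q=\theta_p\|e_p\|_p+O(|q-p|)$.
\end{proof}

\section{Non-uniqueness in irregular domains}

We first show that Corollary \ref{extremals} is false for general domains in the
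whole remaining range $2<p\leq N$. The idea is that a large extremal can be made
almost constant in a cube by suitably chosen small holes, and that for $q>p>2$ a
function with a flat part is not a minimizer. If the extremal were unique, a fixed
point argument would produce such holes.

Let $2<p\leq N$, and let $(q_j)$ be any sequence in $(p,q_0]$. Consider domains
$\Omega$ with $\{1/2<|x|<1\}\subset\Omega\subset B(0,1)$, and exponents
$q\in[p,q_0]$. For these, $\lambda_q(\Omega)$ lies between two positive constants,
and by (\ref{extbound}) all extremals are bounded by a constant $M=M(N,p)\geq1$. Fix
$r\in(0,1/4)$ such that the set $K=\{r\leq|x|\leq1-r\}$ satisfies
$M^{q_0}|B(0,1)\setminus K|\leq1/2$. Every extremal $u$ then has
$\int_Ku^qdx\geq1/2$.

Choose open balls $D_j$ shrinking to the origin, with disjoint closures contained in
$B(0,r)\setminus\{0\}$, and closed cubes $Q_j\subset D_j$. The domain
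\[
G:=B(0,1)\setminus\Big(\{0\}\cup\bigcup_jQ_j\Big)
\]
contains $K$ and the spheres $\partial D_j$. Harnack's inequality in $G$ gives
constants $c_j>0$ such that
\begin{equation}\label{cj}
u\geq c_j\quad\text{on }\partial D_j
\end{equation}
for every domain $\Omega$ with $G\subset\Omega\subset B(0,1)$, every $q\in[p,q_0]$
and every extremal $u$.

Divide $Q_j$ into $n^N$ equal cubes $Z_i$, with side $\ell$ and centers $x_i$, and let
$S_i=\partial B(x_i,\ell/3)$. Given numbers $t_i\in[0,1]$, the \emph{holes} are the
closed balls $\overline B(x_i,t_i\ell/4)$ with $t_i>0$. We say that a function $u$ is
\emph{balanced in $Q_j$} if, for all $i$,
\begin{equation}\label{balanced}
\min_{S_i}u>c_j\ \Longrightarrow\ t_i=1,\qquad\quad
\min_{S_i}u<c_j\ \Longrightarrow\ t_i=0.
\end{equation}

\begin{lemma}\label{flat}
For each $j$ there is $n=n_j$ with the following property. Let $(t_i)$ be arbitrary,
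and let $\Omega$ be any domain such that $G\subset\Omega\subset B(0,1)$ and
$Q_j\setminus\Omega$ is the union of the holes. Then no extremal of
$\lambda_{q_j}(\Omega)$ is balanced in $Q_j$.
\end{lemma}

\begin{proof}
Write $q,c,Q$ for $q_j,c_j,Q_j$. Suppose that there are domains $\Omega$ and balanced
extremals $u$ for a sequence $\ell\to0$. They are uniformly bounded in $W^{1,p}$ and
in $L^\infty$.

\medskip\noindent\textbf{Step 1: $u\to c$ in $L^p(Q)$.} Remove from $D_j$ the balls
$\overline B(x_i,\ell/3)$ with $t_i>0$. The remaining open set has its closure in
$\Omega$, and $u\geq c$ on its boundary by (\ref{cj}) and (\ref{balanced}). Since $u$
is $p$-superharmonic, $u\geq c$ in this set. Thus $(c-u)_+$ vanishes on a fixed
fraction of each $Z_i$, and Poincar\'e's inequality gives
\[
\int_{Z_i}(c-u)_+^pdx\leq C\ell^p\int_{Z_i}|\nabla u|^pdx.
\]
If $t_i=1$, then $u$ vanishes on a fixed fraction of $Z_i$, and the same bound holds
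for $(u-c)_+$. If $t_i<1$, then $\min_{S_i}u\leq c$. Let $\bar u$ be the mean of $u$
over $Z_i$. In the annulus $\ell/4<|x-x_i|<\ell/2$ we have $|\Delta_pu|\leq C$, so the
local maximum estimate gives
\[
(\bar u-c)_+^p\leq\max_{S_i}|u-\bar u|^p
\leq C\ell^{-N}\int_{Z_i}|u-\bar u|^pdx+C\ell^p.
\]
By Poincar\'e's inequality again,
$\int_{Z_i}(u-c)_+^pdx\leq C\ell^p\int_{Z_i}(1+|\nabla u|^p)\,dx$. Summing over $i$,
we get $\|u-c\|_{L^p(Q)}\leq C\ell$.

\medskip\noindent\textbf{Step 2: $|\nabla u|^{p-2}\to0$ in $L^1$, locally in the
interior of $Q$.} We use a truncation, as in \cite{BM}. Let $\psi\geq0$ be smooth and
supported in the interior of $Q$. For $0<\tau<c/2$ let
$T_\tau(s)=\max\{-\tau,\min\{s,\tau\}\}$. Testing the equation with
$\psi uT_\tau(u-c)\in\Wp(\Omega)$ gives
\[
\int_{\{|u-c|<\tau\}}\psi u|\nabla u|^pdx\leq C\tau.
\]
On this set $u\geq c/2$. Hence, by H\"older's inequality,
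\[
\int\psi|\nabla u|^{p-2}dx\leq C\tau^{(p-2)/p}+C\,|Q\cap\{|u-c|\geq\tau\}|^{2/p}.
\]
Let $\ell\to0$, using Step 1, and then $\tau\to0$.

\medskip\noindent\textbf{Step 3: contradiction.} Fix a smooth $\zeta\not\equiv0$
supported in the interior of $Q$, with $\int_Q\zeta\,dx=0$. Put $g=1+s\zeta$ for small
$s>0$. By the definition of $\lambda_q$, the identity (\ref{picone}) for $u$, and
(\ref{D}),
\begin{align*}
\lambda_q(\Omega)\left[\Big(\int u^qg^qdx\Big)^{p/q}-\int u^qg^pdx\right]
&\leq\int D(\nabla(ug),g\nabla u)\,dx\\
&\leq Cs^2\int_{\operatorname{supp}\zeta}|\nabla u|^{p-2}dx+Cs^p.
\end{align*}
Let $\ell\to0$. Since $\|u\|_q=1$ and $\lambda_q(\Omega)$ is bounded below, Steps 1
and 2 yield
\[
\Big(1+c^q\int_Q(g^q-1)\,dx\Big)^{p/q}-1-c^q\int_Q(g^p-1)\,dx\leq Cs^p.
\]
The left-hand side equals $\frac12p(q-p)c^qs^2\int_Q\zeta^2dx+O(s^3)$. Because
$q>p>2$, this is impossible for small $s$.
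\end{proof}

\begin{theorem}\label{holes}
Let $2<p\leq N$, and let $(q_j)$ be any sequence in $(p,q_0]$. There is a domain
$\Omega$, obtained by removing from the unit ball the origin and a family of disjoint
closed balls accumulating only there, such that $\lambda_{q_j}(\Omega)$ has at least
two extremals for every $j$.
\end{theorem}

\begin{proof}
Subdivide each $Q_j$ as in Lemma \ref{flat}. Let $i$ now run over the cells of all
the cubes, and let $j(i)$ be the index of the cube containing $Z_i$. The parameters
$t=(t_i)$ form the Hilbert cube $P=[0,1]^{\mathbb{N}}$, in which we fix a metric for
the product topology. Let $\Omega(t)$ be $B(0,1)$ without the origin and without all
the holes. It is a domain containing $G$.

We claim that, if $t^n\to t$ and $u_n$ is an extremal of $\lambda_q(\Omega(t^n))$, then
a subsequence converges, uniformly on each $S_i$, to an extremal of
$\lambda_q(\Omega(t))$. Indeed, a subsequence converges to a bounded function
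$u\geq0$ weakly in $\Wp(B(0,1))$ and strongly in $L^q$. By the interior estimates it
converges uniformly on each $S_i$. The limit vanishes a.e.\ in the holes of
$\Omega(t)$. Since $p\leq N$, points have zero $p$-capacity, so $u$ is approximated
in $W^{1,p}$ by its products with cut-off functions vanishing near the origin. These
involve only finitely many holes, and hence $u\in\Wp(\Omega(t))$.

For the same reason, the functions in $C_c^\infty(\Omega(t))$ that vanish near all the
points $x_i$ are dense in $\Wp(\Omega(t))$. Each of them belongs to
$C_c^\infty(\Omega(t^n))$ for large $n$. Therefore
\[
\|\nabla u\|_p^p\leq\limsup_n\lambda_q(\Omega(t^n))\leq\lambda_q(\Omega(t)),
\]
which proves the claim.

Let $F_i^{\leq}$ be the set of $t\in P$ for which some extremal $u$ of
$\lambda_{q_{j(i)}}(\Omega(t))$ satisfies $\min_{S_i}u\leq c_{j(i)}$. Define
$F_i^{\geq}$ with the opposite inequality. By the claim these sets are closed. With
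the convention $\operatorname{dist}(t,\emptyset)=1$, the map $\Phi:P\to P$ given by
\[
\Phi_i(t):=\max\Big\{0,\min\big\{1,\ t_i+\operatorname{dist}(t,F_i^{\leq})
-\operatorname{dist}(t,F_i^{\geq})\big\}\Big\}
\]
is continuous. By the Schauder--Tychonoff theorem it has a fixed point $t$.

Suppose that, for some $j$, $\lambda_{q_j}(\Omega(t))$ has only one extremal $u$, and
let $j(i)=j$. If $\min_{S_i}u>c_j$, then $t\in F_i^{\geq}\setminus F_i^{\leq}$, and
$\Phi_i(t)=t_i$ forces $t_i=1$. Likewise, $\min_{S_i}u<c_j$ forces $t_i=0$. So $u$ is
balanced in $Q_j$, contrary to Lemma \ref{flat}. Hence $\Omega=\Omega(t)$ has the
required property.
\end{proof}

The sequence $(q_j)$ may tend to $p$, or be dense in $(p,q_0)$. Thus Corollary
\ref{extremals} holds for all bounded domains exactly when $p\leq2$ or $p>N$.

We finish by showing that the bound on $\mu$ cannot be removed from Theorem
\ref{unique}, whatever the value of $p$.

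\begin{proposition}\label{rooms}
For every $p>1$ and $N\geq2$ there is a bounded domain in which, for each
$q\in(p,q_0]$, the set of positive solutions of (\ref{LE}) is unbounded in
$L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
Let $B'$ be the unit ball of $\mathbb{R}^{N-1}$ and $s_j=4^{-j}$. For numbers
$\tau_j\in(0,1)$ to be chosen, put
\[
R_j=(2s_j,4s_j)\times B',\qquad P_j=[s_j,2s_j]\times\tau_jB',\qquad
\Omega=\bigcup_{j\geq1}(R_j\cup P_j),
\]
and let $\Omega_j=\Omega\cap\{x_1<3s_j/2\}$. Fix $j$, and let $q$ range over
$[p+(q_0-p)/j,q_0]$. Since $R_{j+1}\subset\Omega_j\subset\Omega\subset(0,1)\times B'$,
we have
\[
0<c\leq\lambda_q(\Omega)\leq L:=\lambda_q(\Omega_j)\leq L_j,
\]
where $c$ and $L_j$ depend neither on $q$ nor on the $\tau_i$, and $c$ does not depend
on $j$. As $p/q$ stays away from $1$, there is $\eta=\eta_j\in(0,1/2)$ with
$c\eta^{p/q}\geq(L_j+1)\eta$ for all these $q$. Hence
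\begin{equation}\label{gap}
L(1-\eta)^{p/q}+c\eta^{p/q}\geq L+\eta.
\end{equation}

Let $w_j\geq0$ minimize $\|\nabla w\|_p^p$ in $\Wp(\Omega)$ under the constraints
$\|w\|_q=1$ and $\int_{\Omega\setminus\Omega_j}|w|^qdx\leq\eta$. The minimum
$\nu_j$ lies in $[c,L]$. By the Sobolev and H\"older inequalities,
$\int_{P_j}(w_j^p+w_j^q)\,dx\to0$ as $\tau_j\to0$, uniformly in $q$ and in the other
$\tau_i$.

Suppose that the second constraint is an equality. Let $\chi(x_1)\in[0,1]$ be a fixed
smooth function that equals $1$ outside $[s_j,2s_j]$ and vanishes near $3s_j/2$. Then
$\chi w_j$ splits into a function in $\Wp(\Omega_j)$ and a function in $\Wp(\Omega)$
supported outside $\Omega_j$. Therefore, as $\tau_j\to0$,
\[
L+o(1)\geq\|\nabla(\chi w_j)\|_p^p\geq L(1-\eta-o(1))^{p/q}+c(\eta-o(1))^{p/q}.
\]
We fix $\tau_j$ so small that this contradicts (\ref{gap}). The second constraint is
then strict, so $-\Delta_pw_j=\nu_jw_j^{q-1}$, and $(\nu_j/\lambda_p)^{1/(q-p)}w_j$ is
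a positive solution of (\ref{LE}).

For a given $q\in(p,q_0]$ this solution exists for all large $j$. Since
$\int_{\Omega_j}w_j^qdx\geq1/2$, $|\Omega_j|\to0$ and $\nu_j\geq c$, its maximum tends
to infinity with $j$.
\end{proof}

\end{document}
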